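\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qz}{{\mathbb Q}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calu}{{\mathcal U}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\In}{In}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\eop}{\hfill$\Diamond$\par\vspace{1.5ex}}

\title{A short proof of the recursive presentation for the
cohomology of moduli spaces of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

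\noindent
Let $\Sigma$ be a compact Riemann surface of genus $g\ge2$ and $L$ a line
bundle of odd degree on it. The stable bundles of rank two with
determinant $L$ form a smooth projective variety of dimension $3g-3$. Its
underlying manifold $\caln_g$ is a space of projective unitary
representations of $\pi_1(\Sigma)$, and so depends on the genus alone.

The rational cohomology ring of $\caln_g$ is governed by the subring
$\langle\alpha,\beta,\gamma\rangle$ generated by Newstead's classes
$\alpha\in H^2$, $\beta\in H^4$, $\gamma\in H^6$. A presentation of this
subring was found independently by Zagier \cite{Z}, Baranovsky \cite{B},
Siebert and Tian \cite{ST}, and King and Newstead \cite{KN}. The purpose of
this paper is to give a short proof of it, in the form stated in
\cite{ST}. Give $\alpha,\beta,\gamma$ the degrees $1,2,3$, put
$(f_1^1,f_2^1,f_3^1)=(\alpha,\beta,\gamma)$, and define
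\begin{equation}\label{frec}
  f_1^{n+1}=\alpha f_1^n+n^2f_2^n,\qquad
  f_2^{n+1}=\beta f_1^n+\frac{2n}{n+1}f_3^n,\qquad
  f_3^{n+1}=\gamma f_1^n .
\end{equation}

\begin{theorem}\label{main}
In $H^*(\caln_g,\qz)$ one has
\[
  \langle\alpha,\beta,\gamma\rangle\ =\
  \qz[\alpha,\beta,\gamma]/(f_1^g,f_2^g,f_3^g),
\]
and the monomials $\alpha^a\beta^b\gamma^c$ with $a+b+c<g$ are a basis of
this ring. In the reverse lexicographic order, $f_1^g,f_2^g,f_3^g$ are the
only homogeneous relations with initial terms $\alpha^g$,
$\alpha^{g-1}\beta$, $\alpha^{g-1}\gamma$ respectively.
\end{theorem}

Any proof has to show that the $f_i^g$ are relations, and that they
generate all relations. The main saving here is in the second step. The
quotient by the $f_i^g$ is a complete intersection, so its socle is a line,
of degree
\[
  g+(g+1)+(g+2)-(1+2+3)\ =\ 3g-3 .
\]
One further relation would therefore force $\alpha^{3g-3}=0$. This is
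impossible, because a multiple of $\alpha$ is ample and $3g-3$ is the
dimension of the moduli space.

For the first step take $\Sigma$ hyperelliptic, with involution $\iota$,
and $\deg L=-1$. By stability the invariant parts of the spaces
$H^1(\Sigma,E\otimes\iota^*E)$ form a vector bundle $Q$ on the moduli
space. One application of Riemann--Roch shows that $Q$ has rank $g-1$ and
that (\ref{frec}) amounts to Newton's identities for its Chern classes.

Let us compare this with earlier proofs. Zagier obtains the relations among
those of Mumford, which live on the product with the Jacobian. King and
Newstead determine them by restriction to a family of extensions.
Baranovsky and Siebert--Tian use a bundle of rank $g-1$ coming from the
Desale--Ramanan embedding into a Grassmannian \cite{DR}. Herrera and
Salamon \cite{HS} shorten that computation by combining the equations of
the embedding with Newstead's formula for the Chern character of the
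tangent bundle. Completeness is proved in \cite{ST} and \cite{KN} by a
dimension count. It requires the Betti numbers of $\caln_g$, the odd
generators, and Thaddeus' results \cite{T} on the intersection pairing and
on the embeddings $\caln_{g-1}\subset\caln_g$. Earl \cite{E} deduces
completeness instead from Kirwan's calculations on the unstable strata
\cite{K}. (For \cite{Z} and \cite{B} we follow the accounts in \cite{KN}
and \cite{HS}.) None of these results is needed below. Apart from the
construction of the moduli space and its independence of the complex
structure, the only fact about it that we quote is that $\alpha$ spans
$H^2$.

Several ideas are borrowed. The bundle $E\otimes\iota^*E$ with its
involution goes back to \cite{DR}, and the use of a bundle of rank $g-1$
to \cite{B} and \cite{ST}. Lemma~\ref{sequence} is the analogue of
\cite[Lemma~1.1]{ST} for the opposite eigensheaf; this choice, in degree
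$-1$, is what produces $Q$ without a Grassmannian. The formulas of
Section~2 have counterparts in \cite[\S2]{ST} and \cite[\S2]{HS}, and
Section~4 condenses the argument of \cite[Proposition~4.2]{ST}. All of
these are proved here from scratch. Testing injectivity on a socle is a
standard device, used for instance for Hessenberg varieties in
\cite{AHMMS}. We have not seen it applied to the present theorem.

\section{Notation and the basic bundle}
Cohomology has rational coefficients, and pull-backs along projections are
suppressed. Write $\calm$ for the moduli space of $(\Sigma,L)$. It is
smooth, connected and projective of dimension $3g-3$, and there is a
universal bundle $\calu$ on $\calm\times\Sigma$ \cite{NS}, \cite{MN}. With
$\omega\in H^2(\Sigma)$ the class of a point, Newstead's classes are
defined by
\[
  c_2(\End\calu)=-\beta+4\psi+2\alpha\omega,\qquad
  \psi\in H^3(\calm)\otimes H^1(\Sigma),\qquad \psi^2=\gamma\omega .
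\]
We use two classical facts.
\begin{itemize}
\item[(A)] Up to isomorphism, the ring $H^*(\calm)$ together with
$\alpha,\beta,\gamma$ depends only on $g$. Indeed, the theorem of
Narasimhan and Seshadri describes both the manifold $\calm$ and the
topological bundle $\End\calu$ in terms of representations of
$\pi_1(\Sigma)$ \cite{NS}, \cite[\S9]{AB}.
\item[(B)] $H^2(\calm)=\qz\alpha$ \cite{N}, \cite[\S9]{AB}. An ample class
is thus a multiple of $\alpha$, and so $\alpha^{3g-3}\neq0$.
\end{itemize}

By (A) we may assume that $\deg L=-1$ and that there is a double cover
$p:\Sigma\to\pr^1$. Let $\iota$ be its involution and $W\subset\Sigma$ the
set of the $2g+2$ fixed points. We keep the letters $p$, $\iota$ for the
products of these maps with the identity of $\calm$, and write
$\pi:\calm\times\pr^1\to\calm$ for the projection. By the seesaw principle
$\det\calu=H\otimes L$ for a line bundle $H$ on $\calm$. Set
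\[
  \calf\ =\ \calu\otimes\iota^*\calu\otimes H^{-1}.
\]
The rule $s\otimes\iota^*s'\mapsto s'\otimes\iota^*s$ lifts $\iota$ to an
involution of $\calf$. Let $\calg\subset p_*\calf$ be the sheaf of
invariant sections. It is a direct summand of $p_*\calf$, hence locally
free.

\begin{lemma}\label{sequence}
There is an exact sequence
$0\to p^*\calg\to\calf\to\calo_{\calm\times W}\to0$.
\end{lemma}
\pf
Along $\calm\times W$ we have $\iota^*\calu=\calu$, so the wedge product
maps $\calf$ onto
$(\det\calu\otimes H^{-1})|_{\calm\times W}\simeq\calo_{\calm\times W}$.
Away from $\calm\times W$ the cover $p$ is unramified and
$p^*\calg\to\calf$ is an isomorphism. Near a point of $\calm\times W$
trivialize $H$, choose a frame $s_1,s_2$ of $\calu$ and a coordinate $z$ on
$\Sigma$ with $\iota^*z=-z$, and put $s_{ij}=s_i\otimes\iota^*s_j$. The
involution sends $s_{ij}$ to $s_{ji}$, so $\calg$ has the frame
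\[
  s_{11},\quad s_{22},\quad s_{12}+s_{21},\quad z\,(s_{12}-s_{21}).
\]
These sections are also a frame for the kernel of
$\calf\to\calo_{\calm\times W}$.
\eop

\begin{lemma}\label{bundle}
$\pi_*\calg=0$, and $Q:=R^1\pi_*\calg$ is locally free.
\end{lemma}
\pf
The restriction of $\calg$ to $\{E\}\times\pr^1$ is a direct summand of
$p_*(E\otimes\iota^*E)$. Its sections therefore lie in
$\Hom(E^*,\iota^*E)$. This space is zero, since $E^*$ and $\iota^*E$ are
stable of slopes $\frac12$ and $-\frac12$. Hence on the fibres of $\pi$ we
have $h^0=0$, and $h^1=-\chi$ is constant. Both claims follow from
Grauert's theorem.
\eop

\section{Computation of the Chern character}
\begin{prop}\label{chern}
The bundle $Q$ has rank $g-1$. More precisely,
\[
  \ch Q\ =\ g-1+\alpha-\sum_{k\ge1}\frac{\beta^k}{(2k)!}
  +(\alpha\beta+2\gamma)\sum_{k\ge1}\frac{\beta^{k-1}}{(2k+1)!}\,.
\]
\end{prop}
We first treat $\calf$.

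\begin{lemma}\label{chF}
$\ch\calf=2(1-\omega)\sum_{k\ge0}q_k/(2k)!$, where
\[
  q_0=2,\qquad q_1=\beta-2\alpha\omega,\qquad
  q_k=\beta^k-2k\,\beta^{k-2}(\alpha\beta+2\gamma)\,\omega\quad(k\ge2).
\]
\end{lemma}
\pf
Both $\calu$ and $\iota^*\calu$ have first Chern class $h-\omega$, where
$h=c_1(H)$. By the splitting principle we may write their Chern roots as
$\frac12(h-\omega\pm\delta)$ and $\frac12(h-\omega\pm\varepsilon)$. Then
$c_2(\End\calu)=-\delta^2$ and $\iota^*c_2(\End\calu)=-\varepsilon^2$. The
invariant part of $H^1(\Sigma)$ is $H^1(\pr^1)=0$, so $\iota^*\psi=-\psi$.
Thus
\[
  \delta^2=\beta-4\psi-2\alpha\omega,\qquad
  \varepsilon^2=\beta+4\psi-2\alpha\omega .
\]
The Chern roots of $\calf$ are $-\omega\pm x$ and $-\omega\pm y$, with
$x=\frac12(\delta+\varepsilon)$ and $y=\frac12(\delta-\varepsilon)$. As
$\omega^2=0$, this gives the expression for $\ch\calf$ with
$q_k=x^{2k}+y^{2k}$. Now
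\[
  x^2+y^2=\tfrac12(\delta^2+\varepsilon^2)=\beta-2\alpha\omega,\qquad
  xy=\tfrac14(\delta^2-\varepsilon^2)=-2\psi .
\]
Hence $x^2y^2=4\gamma\omega$ and
$q_{k+1}=(\beta-2\alpha\omega)q_k-4\gamma\omega\,q_{k-1}$ for $k\ge1$. The
stated values follow by induction.
\eop

\noindent{\em Proof of Proposition~\ref{chern}.}
The Todd class of $\pr^1$ pulls back to $1+2\omega$ under the degree two
map $p$. So Grothendieck--Riemann--Roch for $\pi$ and Lemma~\ref{bundle}
give
\[
  \ch Q\ =\ -\frac12\int_\Sigma(1+2\omega)\ch(p^*\calg).
\]
By Lemma~\ref{sequence}, $\ch(p^*\calg)=\ch\calf-(2g+2)\omega$. With
Lemma~\ref{chF} we obtain
\[
  \ch Q\ =\ g+1-\sum_{k\ge0}\frac1{(2k)!}\int_\Sigma(1+\omega)\,q_k .
\]
The integral equals $2$ for $k=0$, $\beta-2\alpha$ for $k=1$, and
$\beta^k-2k\beta^{k-2}(\alpha\beta+2\gamma)$ for $k\ge2$.
\eop

\section{The relations}
Let $P=\qz[\alpha,\beta,\gamma]$ be the graded polynomial ring and
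$\cali_n=(f_1^n,f_2^n,f_3^n)\subset P$. It is convenient to start
(\ref{frec}) one step earlier, with $(f_1^0,f_2^0,f_3^0)=(1,0,0)$. The
polynomial $f_i^n$ is homogeneous of degree $n+i-1$. Put $\zeta_n=f_1^n$
for $n\ge0$ and $\zeta_n=0$ for $n<0$. Then (\ref{frec}) says that
\begin{gather}
  f_3^n=\gamma\zeta_{n-1},\qquad
  f_2^n=\beta\zeta_{n-1}+\frac{2(n-1)}{n}\gamma\zeta_{n-2}
  \qquad(n\ge1),\label{f23}\\
  \zeta_{n+1}=\alpha\zeta_n+n^2\beta\zeta_{n-1}+2n(n-1)\gamma\zeta_{n-2}
  \qquad(n\ge0).\label{zrec}
\end{gather}
In particular $\zeta_{n+1}\equiv n^2f_2^n$ modulo $\zeta_n$, and
$\zeta_{n+2}\equiv2n(n+1)f_3^n$ modulo $(\zeta_n,\zeta_{n+1})$. Together
with (\ref{zrec}) this shows
\begin{equation}\label{ideal}
  \cali_n\ =\ (\zeta_n,\zeta_{n+1},\zeta_{n+2})\ =\ (\zeta_m:\ m\ge n),
\end{equation}
the case $n=0$ being trivial.

\begin{prop}\label{relations}
The image of $\zeta_n$ in $H^*(\calm)$ is $n!\,c_n(Q)$. Consequently
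$\cali_g$ maps to zero.
\end{prop}
\pf
Let $c(t)=\sum_nc_n(Q)t^n$. By Newton's identities and
Proposition~\ref{chern},
\[
  \frac{c'(t)}{c(t)}=\sum_{n\ge1}(-t)^{n-1}n!\ch_n(Q)
  =\alpha+\frac{\beta t+(\alpha\beta+2\gamma)t^2}{1-\beta t^2}
  =\frac{\alpha+\beta t+2\gamma t^2}{1-\beta t^2}\,.
\]
Clear denominators and compare the coefficients of $t^n/n!$. The result is
the recursion (\ref{zrec}) for the classes $n!\,c_n(Q)$. As
$c_0(Q)=1=\zeta_0$, the first claim follows. Since $Q$ has rank $g-1$, we
have $c_n(Q)=0$ for $n\ge g$, and (\ref{ideal}) gives the second.
\eop

\section{The initial ideal}
In the reverse lexicographic order, the larger of two monomials of equal
degree is the one with the smaller exponent of $\gamma$ or, if these agree,
the one with the smaller exponent of $\beta$. We write $\In(f)$ for the
largest term of a homogeneous polynomial $f$. By (\ref{zrec}) we have
$\zeta_n\equiv\alpha^n$ modulo $(\beta,\gamma)$, so
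$\In(\zeta_n)=\alpha^n$. Then (\ref{f23}) gives
\begin{equation}\label{initial}
  \In(f_1^g)=\alpha^g,\qquad\In(f_2^g)=\alpha^{g-1}\beta,\qquad
  \In(f_3^g)=\alpha^{g-1}\gamma .
\end{equation}

\begin{prop}\label{span}
The monomials $\alpha^a\beta^b\gamma^c$ with $a+b+c<g$ span
$R:=P/\cali_g$.
\end{prop}
\pf
Let $m\ge0$. Equation (\ref{zrec}) with $n=m+2$ shows
$\gamma\zeta_m\in\cali_{m+1}$, and with $n=m+1$ it shows
$\beta\zeta_m\in\cali_{m+1}+(\gamma)$. By (\ref{ideal}) it follows that
$\gamma\cali_m\subset\cali_{m+1}$ and
$\beta\cali_m\subset\cali_{m+1}+(\gamma)$. Therefore
\[
  \gamma^c\beta^b\zeta_a\ \in\ \cali_{a+b+c}+(\gamma^{c+1}).
\]
If $a+b+c\ge g$, the homogeneous ideal $\cali_g$ thus contains a
homogeneous element with initial term $\alpha^a\beta^b\gamma^c$. So this
monomial is congruent to a combination of smaller ones of the same degree,
and we conclude by induction on the order.
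\eop

\section{Completeness}
By Proposition~\ref{span} the ring $R$ has finite dimension. The three
homogeneous polynomials $f_i^g$ in three variables are therefore a regular
sequence, and their Koszul complex is a graded free resolution of $R$ over
$P$ \cite[\S\S1.6, 2.1]{BH}.

\begin{prop}\label{socle}
Every non-zero homogeneous ideal of $R$ contains the whole graded piece
$R_{3g-3}$.
\end{prop}
\pf
Let $S=\{r\in R:\alpha r=\beta r=\gamma r=0\}$ be the socle. We compute the
graded vector space $\Tor_3^P(R,\qz)$ in two ways. The Koszul resolution of
$R$ shows that it is a line in degree $g+(g+1)+(g+2)$. The Koszul
resolution of $\qz=P/(\alpha,\beta,\gamma)$ shows that it is $S$, with
degrees raised by $1+2+3$. So $S$ is a line in degree $3g-3$.

The highest non-zero graded piece of a non-zero homogeneous ideal lies in
$S$, and hence equals $S$. Applied to the ideal $R$ itself, this also gives
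$S=R_{3g-3}$.
\eop

\noindent{\em Proof of Theorem~\ref{main}.}
Proposition~\ref{relations} yields a graded surjection
$R\to\langle\alpha,\beta,\gamma\rangle$. By (B) its kernel does not contain
$\alpha^{3g-3}\in R_{3g-3}$. By Proposition~\ref{socle} the kernel is zero.

The Koszul resolution shows that $R$ has the Hilbert series
\[
  \frac{(1-t^g)(1-t^{g+1})(1-t^{g+2})}{(1-t)(1-t^2)(1-t^3)}\,,
\]
so $\dim R=g(g+1)(g+2)/6$. This is the number of monomials in
Proposition~\ref{span}, which are therefore a basis.

It remains to prove uniqueness. A monomial $\alpha^a\beta^b\gamma^c$ of
degree $g+i-1$ lies outside the basis exactly when $b+2c\le i-1$. For
$i=1,2,3$ the smallest such monomial is $\In(f_i^g)$, by (\ref{initial}).
A homogeneous relation with this initial term thus differs from $f_i^g$ by
a relation among basis monomials, that is, by zero.
\eop

\end{document}
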